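\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\title{Strongly Monotone Drawings of\\ 3-Connected Cubic Planar Graphs\\ in Polynomial Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a \emph{strongly monotone} drawing, any two vertices $u,v$ are joined by a path on which every edge makes an acute angle with the vector from $u$ to $v$. Felsner et al.\ obtained such drawings for all 3-connected planar graphs from circle packings, which take exponential area, and asked whether polynomial area is possible.

We give a positive answer for cubic graphs, that is, for the graphs of all simple 3-polytopes. The drawings are crossing-free and strictly convex and lie on a grid of polynomial size. They come from a recursive decomposition of logarithmic depth.
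\end{abstract}

\section{Introduction}

People who search a drawing for a path tend to try the edges that point towards the target~\cite{heh}. Angelini et al.~\cite{acbfp} turned this into a requirement. A path from $u$ to $v$ in a straight-line drawing is \emph{strongly monotone} if each of its edges has positive inner product with $v-u$. A drawing is \emph{strongly monotone} if all pairs of vertices have such a path. A drawing of this kind helps a reader only if its vertices can be told apart, so its area matters.

\paragraph{Related Work.}
If each path may choose its own direction of monotonicity, a grid of size $O(n)\times O(n)$ suffices for 3-connected planar graphs~\cite{hh}. Strong monotonicity is more expensive. Kindermann et al.~\cite{kssw} achieved it for all trees, and N\"ollenburg, Prutkin and Rutter~\cite{npr} showed that some trees need exponential area.

Felsner et al.~\cite{fikkms} proved that the drawing given by a primal-dual circle packing of a 3-connected planar graph is strongly monotone. Nested cycles can force the radii of a packing to decay exponentially; see~\cite{aegkp}. Accordingly, they asked which graphs have strongly monotone drawings on a polynomial grid, and whether the 3-connected planar graphs are among them. The closest positive result we know is due to Da Lozzo, D'Angelo and Frati~\cite{ddf}. They drew Halin graphs, and a family of nested cycles, on an $O(n)\times O(n)$ grid with the related property of angle-monotonicity.

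\paragraph{Our Contribution.}
We prove the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every 3-connected cubic planar graph with $n$ vertices has a crossing-free, strictly convex, strongly monotone drawing on an $n^C\times n^C$ grid.
\end{theorem}

We do not settle the question for vertices of higher degree, and our constant $C$ is large.

After the definitions (Section~\ref{sec:def}), we cut the graph into chains of 2-connected parts (Section~\ref{sec:chains}). Each part is drawn recursively, close to a triangle or quadrilateral (Sections~\ref{sec:frames}--\ref{sec:steps}). A part with a fraction $p$ of the vertices is scaled by $\Omega(p^2)$, and the recursion has depth $O(\log n)$. This gives polynomial resolution (Section~\ref{sec:proof}). The main difficulty is to keep the available angles from shrinking from level to level.

Several ideas come from earlier work. Chains of blocks are a standard tool for greedy drawings~\cite{lm,ddf2}. Nested cycles are laid out along three rays in~\cite{ddf}. B\'ar\'any and Rote~\cite{br} obtain strictly convex drawings by perturbing convex ones; we perturb by means of Tutte's theorem.

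\section{Definitions}\label{sec:def}

Throughout, $G$ is a 3-connected cubic plane graph with $n$ vertices. Thus at least three edges leave every nonempty proper set of vertices. A drawing is \emph{strictly convex} if it is crossing-free and all faces are bounded by strictly convex polygons. We use Tutte's theorem~\cite{tutte} with weights that need not be symmetric~\cite{ggt}:

\begin{quote}
If the outer cycle of a 3-connected plane graph is drawn as a strictly convex polygon, and every inner vertex is a convex combination of its neighbors with positive coefficients, then the drawing is strictly convex.
\end{quote}

A \emph{lens} $H$ is a proper induced subgraph of $G$ that consists of a cycle and its interior, together with two \emph{terminals} $z\ne z'$ of degree 2 in $H$. The terminals split the cycle into two \emph{sides}. Any other vertex of degree 2 in $H$ is \emph{exposed}, and its third edge is its \emph{outer edge}. Every lens has an exposed vertex. A lens is a \emph{cap} if one side, the \emph{floor}, has none. We write $|H|$ for the number of vertices.

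Given a vector $d$, a directed edge is \emph{increasing} if it has positive inner product with $d$. A vertex \emph{reaches} another one if an increasing path leads there.

\begin{lemma}\label{lem:drain}
Let $H$ be a lens in a strictly convex drawing of $G$.
\begin{enumerate}[label=(\alph*)]
\item If both sides are increasing from $z$ to $z'$, then every vertex of $H$ reaches $z'$ and is reached from $z$.
\item If $Q$ is a boundary path and $d$ points into $H$ at all boundary vertices outside $Q$, then every vertex of $H$ reaches $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d$ points into $H$ at a vertex, then it lies in an angle of a face of $H$. This angle is less than $\pi$, so one of its two edges is increasing. Hence a maximal increasing path in $H$ ends in $z'$, or in $Q$, respectively. For the second claim of (a), use $-d$.
\end{proof}

\section{Chains}\label{sec:chains}

Deleting the bridges of a connected induced subgraph leaves its \emph{beads}. These are single vertices or 2-connected, and the bridges join them in a tree. The subgraph is a \emph{chain along} a path $P$ if it contains $P$ and every bead meets $P$. We allow empty chains. A chain along a side of a lens means a chain along the inner vertices of that side.

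In all our partitions of a lens $H$, every vertex outside a bead is joined to the outside of $H$ by a path avoiding the bead. So each 2-connected bead is a lens, whose terminals are its first and last vertex on $P$. If $P$ lies on the boundary of $H$, then one side of the bead is part of $P$. We call it the \emph{outer} side and the other one the \emph{inner} side. Such a bead is \emph{loose} if it is attached to the rest of $H$ by boundary edges only. A loose bead is an exposed vertex of $H$ or a cap whose floor is its inner side.

We build chains by \emph{absorption}. Let $A_1,\dots,A_k$ be disjoint connected sets. Let $R$ be a set of further vertices whose neighbors all lie in $R\cup\bigcup A_i$. As long as a component of $R$ sends two edges to some $A_i$, move a path joining these edges from $R$ to $A_i$. This only contracts edges in the tree of beads of $A_i$, so chains remain chains. In the end, each component of $R$ sends at most one edge to each $A_i$. Hence $R$ is used up if $k\le2$. If $k=3$, each remaining component has exactly one edge to each $A_i$.

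For a lens $H$, let $M(H)$ be the least number $10\,(10/9)^j\ge |H|$ with integer $j\ge0$. A subset of $H$ is \emph{heavy} if it has more than $0.9\,M(H)$ vertices.

\begin{lemma}\label{lem:split}
The non-terminal vertices of a lens $H$ can be partitioned into two chains along the sides and possibly a \emph{spike}. The spike is a path between these two chains, together with a chain along its inner vertices; all other edges that leave this third chain go to the same one of the first two. Moreover, with $M=M(H)$, a heavy bead $X$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $X$ is loose.
\item $X$ contains an end $y$ of the spike. There is a set $S\subset X$ with $y\in S$ and $0.1M\le|S|\le0.9M$ that avoids the terminals of $X$ and is joined to $X\setminus S$ by exactly two edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Build chains along the sides $T$ and $B$ by absorption. We are done unless a heavy bead, say along $T$, has an edge to the other chain.

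Call a partition $(U,L)$ of the non-terminal vertices \emph{admissible} if $U$ is a chain along $T$, and $L$ is a chain along $B$ from which at most one path of further beads, the \emph{tail}, hangs by a bridge. Every nonempty $Y\subseteq U$ has at least two edges to $(U\cup\{z,z'\})\setminus Y$. Call $Y$ \emph{narrow} if it has exactly two. A narrow set is connected. It is either a union of consecutive beads, or it lies in one bead and avoids the terminals of that bead. By submodularity of cuts, a nonempty intersection of two narrow sets is narrow. A narrow set that avoids $T$ has an edge to $L$.

Over all admissible partitions, take a smallest narrow set $Y$ that has $|Y|\ge M/2$ and an edge to $L$. Choose such an edge $yx$, $y\in Y$, with $x$ as far out on the tail as possible. Remove the beads of the tail beyond that of $x$ (the whole tail if $x$ is not on it) and absorb their vertices into $U$ and $L$. They have no neighbor in $Y$, so $Y$ stays narrow. Now the tail, if any, and the edge $xy$ form the spike.

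Let $X$ be a heavy bead that is not loose. It meets $Y$, so $X\subseteq U$, and the minimality of $Y$ gives $Y\subseteq X$. In particular $y\notin T$. It suffices to find a narrow set $S\ni y$ with $0.1M\le|S|\le0.9M$. Suppose there is none; then $|Y|>0.9M$.

The beads of $U-y$ that meet $T$ form a chain $U'$. Each component of $U-y-U'$ is attached to $U'$ by one edge. This edge is not a bridge of $U$, so the component contains exactly one neighbor of $y$. Thus there are at most two components $Z_1,Z_2$, which we allow to be empty, and $Z_i+y$ is narrow. If $|Z_i+y|>0.9M$, then $Y\cap Z_i$ is narrow, avoids $T$ and $y$, and has at least $M/2$ vertices. This contradicts the choice of $Y$.

Hence $|Z_i+y|<0.1M$ for both $i$. Move $y$ to $L$ and absorb $Z_1\cup Z_2$. All of it goes to $L$, as each $Z_i$ has only one edge to $U'$. The new partition is admissible. The set $Y\cap U'$ is narrow and has more than $0.7M$ vertices. It has an edge to the new $L$, since $Y$ is connected and contains $y$. This is again a contradiction.
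\end{proof}

A \emph{pocket} of a cap $H$ is a lens in $H$ that has one side on the side of $H$ opposite to the floor, and is attached to the rest of $H$ only by edges of that side. Thus $H$ is a pocket of itself. We fix a minimal heavy pocket and call it the \emph{core} of $H$. If $|H|<10$, the core is $H$.

\section{Frames}\label{sec:frames}

We fix constants
\[1\gg\delta_0\gg s_1\gg\delta_1\gg\dots\gg s_5\gg\delta_5\gg\rho\gg\gamma\gg r>0,\]
each sufficiently small in terms of the previous ones. Small angles and their slopes are used interchangeably; all estimates have room for the difference.

A \emph{frame} of a lens fixes the positions of the terminals and a \emph{guide} for each side. A guide is the segment $zz'$ or a path of two segments. In the second case its corner, the \emph{bend}, is the position of a chosen exposed vertex. The two guides bound a convex triangle or quadrilateral, whose minimum width is the \emph{height} of the frame.

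The segments of a guide are its \emph{pieces}, and each piece is \emph{rigid} or \emph{soft}. The path belonging to a rigid piece has no exposed inner vertex, and the only \emph{allowed} direction for its edges is that of the piece. A soft piece has a \emph{nominal} direction $\nu$. Its actual direction is $\nu$ or $\nu\pm r$, and all directions within $2r$ of $\nu$ are allowed. Unless stated otherwise, a new soft piece has its nominal direction. The \emph{mean direction} of a guide is the average direction of its pieces. Its \emph{main directions} are the mean direction and the directions of its soft pieces. We use three kinds of frames.
\begin{itemize}
\item In a \emph{flat} frame, each bend turns by an angle in $[2r,4\rho]$. If the lens is a cap, each piece makes an angle of at most $2\rho$ with the floor. Otherwise, every main direction of one guide differs by at least $\rho/100$ from every main direction of the other.
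\item In a \emph{tall} frame, one guide, the \emph{roof}, has two soft pieces of slopes $\pm s$, where $s\in\{s_1,\dots,s_5\}$. The other guide, the \emph{base}, is part of a guide of a flat frame and has slopes $O(\rho)$.
\item An \emph{equilateral} frame is like a tall one, but the roof pieces make angles of $60^\circ$ with the mean direction of the base. Any straight base is permitted.
\end{itemize}

We construct a placement $\Gamma$ of the vertices in which every lens of the recursion satisfies the following.
\begin{enumerate}[label=(I\arabic*)]
\item All edges of the sides have allowed directions. Those at a terminal or a bend lie on the guide.
\item The prolongation of the third edge of a terminal lies in the closed wedge between the guides. This wedge has angle $\Omega(1/n)$.
\item Let $v$ be exposed, and let $\ell$ be a line through $v$ in a direction allowed for a side edge at $v$. The outer edge of $v$ lies in the closed half-plane of $\ell$ that faces away from the lens. If the side edge belongs to a soft piece, the outer edge makes an angle $\Omega(1)$ with $\ell$.
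\end{enumerate}

\paragraph{Frames for Beads.}
A chain along the boundary is drawn with its bridges on the guide. The outer side of a bead inherits the part of the guide between its terminals, including the bend if the bend vertex belongs to the bead. A 2-connected bead normally gets one of three flat frames.
\begin{itemize}
\item \emph{Standard.} The inner guide bends at any exposed vertex of the inner side. Both pieces are soft and make angles $\kappa_1,\kappa_2\in[\rho/2,\rho]$ with the mean direction of the outer guide.
\item \emph{Skew}, with a parameter $\tau\ll\rho$ and a \emph{thin end}. Here the outer guide is straight. The inner guide bends at the exposed vertex nearest to the thin end. Its piece at the thin end is rigid and makes angle $\tau$ with the outer guide. The other piece, the \emph{ramp}, is soft and makes an angle $\kappa\in[\rho/2,\rho]$.
\item \emph{Loose}, used for all loose beads. The floor is rigid and straight. If the outer guide bends, the terminals are equally far from the bend. Otherwise the bead lies on a soft piece with nominal direction $\nu$, and we replace its outer guide by two pieces, each at angle $r$ to the floor. If the floor has direction $\nu$, both are soft with nominal direction $\nu$, and the bend is an exposed vertex of the core. If the floor has direction $\nu\pm r$, the piece of direction $\nu$ is soft and the other one is rigid. The bend is then the exposed vertex nearest to the rigid end.
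\end{itemize}
The condition on main directions excludes a set of measure less than $\rho/4$ for each of $\kappa,\kappa_1,\kappa_2$, so it can be met. A chain in the interior of a lens is drawn along a segment. In each of its 2-connected beads, a side with an exposed vertex gets a standard guide, and the other side gets a straight soft guide on the segment.

These rules preserve (I1) and (I2), and inherited sides keep (I3). So we only have to check (I3) for new sides. To \emph{place beads in an interval}, we divide the interval in proportion to their sizes and put each bead on the middle third of its share.

The directions of the pieces determine a frame with one bend up to translation and scaling. With two bends, their relative position is a further parameter. We leave it to the step that treats the lens. That step lays out the beads first, which fixes the bends, and the terminals are then the intersections of the guides. Directions will never depend on positions, so this defines the shape of every frame by induction on the size of the lens.

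\paragraph{Paths.}
The placement $\Gamma$ has angles equal to $\pi$. All paths are therefore constructed in a strictly convex drawing $\Gamma'$ very close to $\Gamma$, which Section~\ref{sec:proof} provides. In $\Gamma'$ every bead lies within the polygon formed by its sides. All comparisons of directions below hold with slack $\Omega(1/n)$.

We say that $u$ and $v$ are \emph{linked} if $u$ reaches $v$ for $d=v-u$. This relation is symmetric. Pairs within one bead are linked by induction. Two further cases follow from Lemma~\ref{lem:drain}(a), and we will not mention them again.
\begin{itemize}
\item In a flat or tall frame, every vertex is linked to both terminals.
\item Vertices in different beads of one chain are linked. Indeed, $d$ is nearly parallel to the chain, so all bridges and all sides of beads are increasing.
\end{itemize}

\section{Gates and Cells}\label{sec:cells}

Consider an upper and a lower chain along nearly horizontal guides, which have vertical distance 1 at abscissa 0. A \emph{cell} consists of consecutive beads of both chains. Initially all beads form one cell with center 0. A \emph{rung} of a cell is an edge from one of its beads to the other chain or to a spike. The \emph{inner boundary} of a chain consists of the bridges and the inner sides, continued along the guide at both ends.

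For an upper vertex $u$ and a lower vertex $v$, we scale $v-u$ to $d=(\theta,-1)$. An edge of slope $q$ is increasing to the right if $\theta>q$, and to the left if $\theta<q$.

A \emph{gate} with parameters $s\gg\delta$ splits a cell with center $x_0$. It consists of a \emph{connection}, which is a spike or a rung, and of the \emph{end beads}, which are the beads of the cell containing its ends. We put these ends at abscissa $x_0$. A 2-connected end bead gets a tall frame of slope $s$ (or an equilateral frame) of length $\delta/100$, whose roof bends at the end of the connection. The chain of a spike goes on the vertical segment between the ends, in an interval of length $r$ at the middle. The remaining beads form a left and a right cell, to be placed within $\delta/100$ of their centers $x_0\mp\delta$.

If a rung ends on a gate, we extend it along the boundary of that gate until it meets the other guide. When such a rung later becomes a connection, it has only one end bead. Extended rungs, and the boundaries of gates, are increasing from top to bottom whenever $|\theta|\ll s$.

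\begin{lemma}\label{lem:gate}
Suppose that the guides, and the sides of all beads in the two new cells, have slopes $\ll\delta$. Then any two vertices of the old cell and the connection are linked, unless they lie in the same new cell.
\end{lemma}
\begin{proof}
Let $u$ and $v$ lie in different chains, with $u$ the higher one. Then $|\theta|\le3\delta\ll s$, so the connection and the roofs of the end beads are increasing downwards. If $u$ lies in a new cell, then $|\theta|\ge\delta/2$ and $d$ leans towards the gate. So $u$ reaches the gate along its chain, and then the upper end of the connection. If $u$ lies in an end bead, it reaches the roof by Lemma~\ref{lem:drain}(b), and then the bend. If $u$ lies on the spike, it reaches the lower end by Lemma~\ref{lem:drain}(a). The same arguments for $-d$ apply to $v$.

If the connection is a rung extended to the right, say, then the right cell has no bead on the chain opposite to the end bead. So that chain is again traversed in the correct direction.
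\end{proof}

Rungs and the end edges of a spike are nearly vertical. So they satisfy (I3) at their ends on the two chains. We use two layouts for the cells that are not split further.

\paragraph{The Tangent Layout.}
Assign to each bead the slope of the mean direction of its part of the guide. Place the upper beads of slope $q$ in an interval of length $r^2$ at abscissa $x_0-q/2$. Place the lower beads of slope $q'$ likewise at $x_0+q'/2$. This respects the order of the beads, because the frame is convex.

For $u,v$ in beads of slopes $q,q'$, we get $\theta\approx(q+q')/2$. Suppose that $|q-q'|$ is large compared with the error in this estimate, and with the deviation of the inner sides from their assigned slopes. Then $u$ and $v$ are linked, as follows. Say $q>\theta>q'$. By Lemma~\ref{lem:drain}(b), $u$ reaches the inner side of its bead. The path follows the upper inner boundary to the left, descends along the next gate or turns at the terminal, and follows the lower inner boundary to the right. It gets to $v$ by Lemma~\ref{lem:drain}(b) for $-d$. The case $q<q'$ is the mirror image.

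\paragraph{The Straight Layout.}
When the guides are almost parallel, the tangent layout would force very thin frames on the beads. The next lemma uses the rungs instead, and its bound does not depend on the angle between the guides.

\begin{lemma}\label{lem:straight}
Consider a cell without bend vertex in a lens with a flat frame and $N$ vertices. It can be laid out within distance $O(\rho)$ of its center so that all its vertices are linked and a 2-connected bead with $w$ vertices has height $\Omega((w/N)^2)$.
\end{lemma}
\begin{proof}
Rotate by $O(\rho)$, and reflect if necessary, so that the upper guide has slope $\sigma\ge0$ and the lower guide has slope $-\sigma$. Let $R_1,\dots,R_{k-1}$ be the rungs from left to right. Let $R_0$ and $R_k$ be the adjacent gate boundaries or terminals. The \emph{group} $G_i$ consists of the loose beads between $R_{i-1}$ and $R_i$, and of the at most two beads whose first rung is $R_i$.

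Put $e_i=\gamma|G_i|/N$, where $|G_i|$ counts vertices. We place the groups from left to right, with a gap of $1000e_i$ before $G_i$. The 2-connected beads of $G_i$ that have a rung get skew frames with parameter $\tau_i$ and thin end on the left. Thus they bend at the ends of $R_i$. There are two cases.
\begin{enumerate}[label=(\Alph*)]
\item If $\sigma\ge e_i$, both chains of $G_i$ are placed over one interval of length $e_i/10$, and $\tau_i=e_i/10$.
\item If $\sigma<e_i$, the group gets an interval of length $10e_i$. The loose beads go in its first tenth and the others in its last tenth, and $\tau_i=100e_i$.
\end{enumerate}
In case (B), only one chain has loose beads. Otherwise both pieces would be soft and the lens would not be a cap, which gives $2\sigma\ge\rho/100$.

For all pairs we have $|\theta|=O(\gamma)\ll\rho$. So upper ramps are increasing to the left, and lower ramps are increasing to the right. By Lemma~\ref{lem:drain}(b), it suffices to get from any vertex $u'$ on the inner side of the bead of $u$ to any vertex $v'$ on the inner side of the bead of $v$. We may exchange the roles of the two chains.

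\emph{Different groups.} Let $u\in G_i$ and $v\in G_j$ with $i<j$. The gaps give $\theta>0$ and $\theta>\tau_l$ for $i<l\le j$. Hence the lower inner boundary is increasing from $R_i$ to $v'$. If $u'$ is on a ramp, it reaches $R_i$ by going left. Otherwise $u'$ lies between $R_{i-1}$ and $R_i$.

In case (B), $u'$ reaches $R_i$ by going right. Indeed, the rigid piece has negative slope, and $\theta\ge7e_i>\sigma$ if $u$ is in a loose bead. In case (A), note that the upper inner boundary between $R_{i-1}$ and $R_i$ lies on one strictly convex face, and $d$ points into this face. So $u'$ reaches $R_{i-1}$ or $R_i$ along it. The lower inner boundary from $R_{i-1}$ to $R_i$ has only negative slopes, so it is increasing too.

\emph{The same group.} In case (A), we have $|\theta|\le\sigma/5$. The upper inner boundary from $R_{i-1}$ to $u'$ has slopes above $\sigma/2$ or belongs to a ramp. The lower one from $R_{i-1}$ to $v'$ has slopes below $-\sigma/2$ or belongs to a ramp. So the path through $R_{i-1}$ is increasing.

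In case (B), we may assume that $v$ is not in a loose bead. We have $|\theta|\le11e_i<\tau_i-\sigma$, and $\theta>\sigma$ if $u$ is in a loose bead. So $u'$ reaches $R_i$. From the lower end of $R_i$, both pieces of the bead of $v$ are increasing.

Finally, a bead with $w$ vertices has length $\Omega(w/N)$, and the angles of its frame are $\Omega(w/N)$.
\end{proof}

\section{Drawing a Lens}\label{sec:steps}

A lens $H$ is treated by one of four steps. Each step links all pairs of vertices of $H$, and has the following property.
\begin{equation}\label{eq:size}
\text{A 2-connected bead $X$ gets $\Omega\big((|X|/|H|)^2\big)$ times the height of $H$.}
\end{equation}
Outside Lemma~\ref{lem:straight} this is immediate, since the beads are placed in intervals of constant length and have constant angles. The one exception, in the cap step, is checked there.

\paragraph{The Flat Step.}
This step treats all flat frames, except for caps that differ from their core. Choose the horizontal direction so that all pieces have slopes $O(\rho)$, and apply Lemma~\ref{lem:split}. If there is a spike, make it the first gate.

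Then consider each bend vertex in turn, unless its bead already belongs to a gate. If the bead has a rung, make this rung a gate. Otherwise, make gates of the nearest rung of its cell to its left, and then of the nearest one to its right, as far as these exist. This creates at most five gates in total, and the $j$-th gets the parameters $(s_j,\delta_j)$. So Lemma~\ref{lem:gate} applies to all of them.

Every final cell now has no bend vertex or no rung. In the first case we use Lemma~\ref{lem:straight}. Otherwise all beads are loose, and we use the tangent layout. Every floor then has exactly its assigned slope, which is a main direction. If both chains of the cell are nonempty, $H$ is not a cap, so $|q-q'|\ge\rho/100$. The error in $\theta$ is $O(\rho^2)$. Hence all pairs are linked.

It remains to check (I3) on the spike. By planarity, an edge that leaves the spike to the left ends in the left cell, or on the left roof piece of an end bead. The tall step keeps all roof vertices other than the bend at a horizontal distance from the bend of at least $s_1/3$ times the height. So the edge deviates to the left of the vertical by an angle $\gg\rho$. The right side is symmetric.

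\paragraph{The Cap Step.}
Let $H$ be a cap with a flat frame that differs from its core. Let $Q$ be the core if it contains the bend vertex; otherwise let $Q$ be the bend vertex alone. Removing $Q$ splits the bent side into two paths, containing $z$ and $z'$ respectively. Absorption turns them into a left and a right chain. Together with $Q$ they form one sequence of beads.

Let the frame have height 1, with the bend at the origin and pieces of slopes $\pm\alpha$, where $\alpha\ge r$. Both pieces have length at least $1/(2\rho)$. We place $Q$, as a loose bead, in an interval of length $r^2$ at the origin. The two chains go in intervals of length $r^2$ at the abscissae $\mp1$, except for the beads of $z$ and $z'$. The 2-connected beads placed there that are not loose get skew frames, with $\tau=r/2$ and thin end away from the origin.

Suppose that the bead $X$ of $z$ is 2-connected. Its other terminal $t$ is placed in the interval at $-1$. By planarity, $X$ contains an initial part of the floor, which ends at the first exposed vertex $a$ of the inner side of $X$. The inner guide of $X$ bends at $a$. It has a rigid piece $za$ along the floor of $H$, and a soft piece $at$ of slope $\alpha+\kappa$ with $\kappa\in[\rho/2,\rho]$. This triangle has an angle of at most $2\rho$ at $z$, so it is a flat frame for suitable $\kappa$. Its height is $\Omega(1)$, and $|at|=O(1/\rho)$. The bead of $z'$ is symmetric.

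We check (I3) on the left. An edge from a skew bead to the right chain has slope at most $O(r^2)$, whereas the allowed slopes are at least $r/2$. The outer edge of $a$ continues along the floor. The other outer edges on $at$ have length $O(1/\rho)$. They start within $O(r/\rho)$ of the line $at$ and end at least $\rho/2$ below it. So they make an angle $\Omega(\rho^2)\gg r$ with this line.

All sides of all beads are nearly horizontal. So vertices in different beads are linked as in a single chain.

\paragraph{The Tall Step.}
Let the roof have slopes $\pm s$ and bend at the vertex $m$. Absorption yields chains along the inner vertices of the left roof piece, the right roof piece and the base. At most one component $\Sigma$ remains, since two of them, with the three chains and a point outside $H$, would give a $K_{3,3}$-minor. Only three edges leave $\Sigma$, so it is a single bead.

We regard the two roof chains and $m$ as the upper chain of Section~\ref{sec:cells}. If $\Sigma$ exists, we use it as a spike from the base to the left roof chain. It becomes a gate with $\delta=\delta_0$ and equilateral end beads. As $s\ll\delta_0$, Lemma~\ref{lem:gate} applies.

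Each of the one or two cells gets the tangent layout, with standard or loose frames, and with $q'=0$ for all base beads. All errors are much smaller than $|q-q'|=s$, so roof beads and base beads of one cell are linked. The vertex $m$ lies at the center of its cell. A base vertex of that cell reaches the roof by Lemma~\ref{lem:drain}(b), and then $m$, since $|\theta|\ll s$.

For (I3), the third edge of $\Sigma$ deviates from the vertical by about $2\delta_0$. An edge between the two roof chains cannot start to the left of the spike. If it starts in the right cell, it is nearly horizontal and makes an angle of about $s\gg\rho$ with both roof pieces. If it starts on the equilateral bead, it leaves the piece facing $m$ nearly horizontally, and it meets the right roof piece from below at an angle of at least $s$.

\paragraph{The Equilateral Step.}
Up to errors $O(\rho)$, the frame is an equilateral triangle with corners $z,m,z'$. We build three chains, and possibly $\Sigma$, as in the tall step. Each chain is placed within distance $2\delta_0$ of the midpoint of its side, with standard or loose frames. The direction between two chains makes an angle of about $60^\circ$ with both. This gives (I3), and it links the two chains through their common corner.

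Suppose that $\Sigma$ exists, and let its three edges end at vertices $y_i$ in beads $X_i$. Take three paths through $\Sigma$ from a common vertex $o$ to $y_1,y_2,y_3$ that are otherwise disjoint. Absorption turns their inner vertices into three chains, the \emph{arms}. Nothing remains, since a remaining component, $o$ and $H-\Sigma$ would form a $K_{3,3}$-minor with the arms.

Each 2-connected $X_i$ gets a standard frame of length $r$ that bends at $y_i$. We put $o$ near the center of the triangle and the $X_i$ near the midpoints, so that $oy_i$ is perpendicular to the mean direction of the outer guide of $X_i$. For this, place the bead on the base first, then $o$, and then the other two. The other beads of chain $i$ lie at distance between $\delta_0/2$ and $\delta_0$ from $y_i$. Arm $i$ lies on the segment $oy_i$, in an interval of length $r/100$ at distance $r$ from $o$.

The direction between two arms makes an angle of about $30^\circ$ with both. This gives (I3) and links the arms through $o$. Now let $u\in\Sigma$, and let $v$ lie in chain $j$. Then $d$ is within $O(\delta_0)$ of the direction $oy_j$, so $u$ reaches $y_j$ along the arms. If $v\in X_j$, the deviation is only $O(r)$. So both inner pieces of $X_j$ are increasing from $y_j$, and Lemma~\ref{lem:drain}(b) for $-d$ leads to $v$. Otherwise $d$ leans towards $v$ by $\Omega(\delta_0)\gg\rho$, and the path continues along the chain.

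Finally, a corner is linked to the vertices of its two sides along the chains. From any other vertex, Lemma~\ref{lem:drain}(b) leads to one of these two sides, and both are increasing towards the corner.

\section{3-Connected Cubic Planar Graphs}\label{sec:proof}

Let $v_0$ be an outer vertex of $G$, with outer neighbors $z,z'$ and third neighbor $m$. Then $G-v_0$ is a lens whose only exposed vertex is $m$. We give it an equilateral frame of height 1 with a straight rigid base, and put $v_0$ at distance 100 above $m$. Property (I2) is not needed for the outer vertices $z,z'$. Every vertex is linked to $v_0$ through $m$, by the argument for corners. Applying the four steps recursively defines $\Gamma$.

\begin{lemma}\label{lem:depth}
The recursion has depth $O(\log n)$.
\end{lemma}
\begin{proof}
Every step decreases the size. So it suffices to bound by a constant the length of a sequence of nested lenses in which each is a heavy bead of the previous one. All these lenses have the same value $M$.

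An equilateral frame produces only flat frames, and a tall frame produces only flat and equilateral ones. So after at most two steps the frame is flat.

Consider a flat step whose heavy bead $X$ satisfies (ii) of Lemma~\ref{lem:split}. Then $X$ is tall and its roof bends at $y$. The two edges between $S$ and $X\setminus S$ lie on different roof pieces, so no bead of the tall step contains both. Hence every bead lies in $S$ or in $X\setminus S$ and is not heavy, and the sequence ends. In case (i), the heavy bead is a loose cap. This cannot happen in a cap that equals its core, since the bead would be a smaller heavy pocket.

It remains to follow the sequence from a cap $H$ with a flat frame and core $\Pi\ne H$. If $\Pi$ contains the bend vertex, the next lens is $\Pi$. It equals its core, so the sequence ends within two more steps.

Otherwise $\Pi$ lies along one soft piece of $H$. It is 2-connected and attached only by edges of this piece, so it lies in a single bead $X$. If $X$ is not loose, both its sides have exposed vertices, and it undergoes a flat step. There $\Pi$ again lies in a bead along the same piece. So unless the sequence ends, it arrives at a loose cap on this piece.

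If the piece has its nominal direction, this cap bends in its core, and we are in a previous case. If not, the only soft piece of this cap has its nominal direction, and we repeat the argument once.
\end{proof}

By \eqref{eq:size} and Lemma~\ref{lem:depth}, every frame has height at least $2^{-O(\log n)}n^{-2}$. Hence there is $\eta=n^{-O(1)}$ such that the beads, corners and terminals of any step are at least $\eta$ apart. In particular, all edges have length at least $\eta$.

We claim that in $\Gamma$ every inner vertex lies in the convex hull of its neighbors, and has two edges whose lines make an angle $\Omega(1/n)$. Each such vertex is eventually of one of the following types.
\begin{itemize}
\item It is a terminal. Then we use (I1) and (I2).
\item It is the center $o$ of three arms. Then the claim is clear.
\item It is a bend vertex that belongs to no smaller lens. Then we use (I3), and the fact that every bend is incident to a soft piece.
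\item It is any other single-vertex bead. Then two of its edges are opposite. The third is transversal to them, by (I3) if the vertex is exposed, and otherwise by the estimates that gave (I3) for the beads of its chain.
\end{itemize}
After decreasing $\eta$ polynomially, the neighbors of every inner vertex thus span a triangle of area at least $\eta$. Also, no inner vertex is a corner of the convex hull of $\Gamma$, so $\Gamma$ lies in the triangle $zz'v_0$.

\begin{lemma}\label{lem:round}
If $\eps/\eta^3$ is sufficiently small, then $G$ has a strictly convex drawing within distance $O(\eps/\eta^2)$ of $\Gamma$ on a grid of spacing $\Omega(\eps\eta^3)$.
\end{lemma}
\begin{proof}
Let $p_v$ be the position of $v$ in $\Gamma$. For each inner vertex $v$, write $p_v=\sum_w\lambda_{vw}p_w$ as a convex combination of its neighbors, and put $\lambda'_{vw}=(1-\eps)\lambda_{vw}+\eps/3$. Move the vertices of the base outwards onto a parabolic arc of depth $\eps$ through $z$ and $z'$. With these boundary values, solve $p'_v=\sum_w\lambda'_{vw}p'_w$.

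Consider the random walk with transition probabilities $\lambda'$, stopped on the outer cycle. In each step, the expected change of $p$ has length $O(\eps)$. So $|p|^2$ grows in expectation by at least $\eta^2-O(\eps)\ge\eta^2/2$. As $p$ is bounded, the expected number of steps is $O(1/\eta^2)$. Since $p'_v$ is the expected final value of $p'$, we get $|p'_v-p_v|=O(\eps/\eta^2)$.

The neighbors of an inner vertex therefore still span area at least $\eta/2$, and its barycentric coordinates are at least $\eps/3$. Any three consecutive outer vertices span area $\Omega(\eps\eta^3)$. Round to a grid whose spacing is a small constant times $\eps\eta^3$. Then each inner vertex stays strictly inside the triangle of its neighbors, and the outer polygon stays strictly convex. By Tutte's theorem, the drawing is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:round} with $\eps=c\eta^3/n$, for a small constant $c$, to obtain $\Gamma'$. Every vertex moves by $O(c\eta/n)$. So the directions of edges, and the directions between different beads, change by $O(c/n)$. This is within the slack of Sections~\ref{sec:frames}--\ref{sec:steps}, so all pairs of vertices are linked in $\Gamma'$. The drawing has bounded diameter and lies on a grid of spacing $n^{-O(1)}$.
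\end{proof}

\section{Conclusion}

The graph of every simple 3-polytope has a strictly convex strongly monotone drawing with $O(\log n)$ bits per coordinate. This contrasts with trees, for which exponential area can be necessary.

For general 3-connected planar graphs our proof does not apply. We used cubicity to separate consecutive beads by an edge, which lets each bead have its own scale. With higher degrees, consecutive blocks share a vertex, and this vertex may be far from the rest of a block. We also do not know how small the exponent in Theorem~\ref{thm:main} can be, or whether the drawings can be made greedy as well.

\end{document}
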